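\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\MCP}{\mathrm{MCP}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hf}{\tfrac12}
\newcommand{\sJ}{\mathsf{J}}

\title{Explicit measure contraction for Carnot groups of step two}
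\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every step 2 Carnot group of rank $k$ and corank $m$ satisfies the $\MCP(0,N)$ with $N=k+3+(m-1)(k^2-1)$. For $m=1$ this is Rizzi's theorem, and for $m=2$ it is the best possible bound. We also prove a bound that depends on the rank alone. It shows that the curvature exponent of the free group is $k(k+1)(2k+1)/6$, with no error for $k\le3$, and with a relative error which is always at most $1/60$ and tends to zero as $k\to\infty$. Finally, every real number $N\geq10$ is the curvature exponent of a fat Carnot group of corank 2, which settles a conjecture of Zhang. The proofs require no knowledge of the cut locus. They rely on a sharp Nikolskii inequality for exponential sums.
\end{abstract}

\maketitle

\section{Summary of the results}

Let $(G,d,\mu)$ be a Carnot group of step 2, with its Carnot-Carath\'eodory distance and a Haar measure. Its \emph{rank} $k$ and \emph{corank} $m$ are the dimensions of the first and second layer. Almost every point of $G$ is joined to the identity by a unique minimizing geodesic $\gamma:[0,1]\to G$. Given a measurable set $\Omega$, let $\Omega_t$ consist of the points $\gamma(t)$, as $\gamma$ runs over those geodesics that end in $\Omega$. The measure contraction property $\MCP(0,N)$ of Ohta \cite{Ohta} and Sturm \cite{Sturm} asks that
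\[
\mu(\Omega_t)\geq t^N\mu(\Omega)\qquad\text{for all $\Omega$ and all } t\in[0,1].
\]
The least such $N$ is the \emph{curvature exponent} $N_0(G)$. Because $G$ is unbounded and has dilations, the $\MCP(K,N)$ holds exactly when $K\le0$ and $N\geq N_0(G)$, see \cite[Section 1.3]{Zhang}.

\subsection{Previous results}
Juillet \cite{Juillet} computed $N_0$ for the Heisenberg groups. Rizzi \cite{Rizzi} proved that $N_0=k+3$ for all groups of corank 1, and Barilari and Rizzi \cite{BR18} obtained $N_0=k+3m$ for generalized H-type groups. These proofs start from an explicit description of the minimizing geodesics, and in each case $N_0$ equals the geodesic dimension of \cite{ABR,Rizzi}.

For other groups of step 2 the exponent is finite, by Rifford \cite{Rifford} in the ideal case and by Badreddine and Rifford \cite{BR20} in general, but those arguments give no value. Lower bounds are due to Rifford, to Rizzi, and to Nicolussi Golo and Zhang \cite{NZ}, who showed that $N_0$ can exceed the geodesic dimension. Zhang \cite{Zhang} showed that this happens for fat groups as well. The property can fail altogether in step 3 \cite{BoR}, and on smooth manifolds of step 2 \cite{RZ}. To our knowledge, no explicit upper bound was available beyond generalized H-type groups and their products.

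\subsection{Step 2 Carnot groups}
Our main result is an explicit bound, valid for all structure constants. Set
\[
\cN_k:=1^2+2^2+\dots+k^2,\qquad \varepsilon_k:=\frac{k(k-1)(k-2)}{12(k+1)}.
\]

\begin{theorem}\label{t:main}
A step 2 Carnot group of rank $k$ and corank $m$ satisfies the $\MCP(K,N)$ for all $K\le0$ and
\[
N\geq\min\big\{\,k+3+(m-1)(k^2-1),\ \cN_k+\varepsilon_k\,\big\}.
\]
If $k=3$, the term $\varepsilon_k$ can be omitted.
\end{theorem}

The case $m=1$ is the inequality of \cite{Rizzi}. Along the way we find the best constant in the horizontal semiconcavity estimate, a non-quantitative form of which underlies \cite{Rifford,BR20}.

\begin{theorem}\label{t:hess}
On a step 2 Carnot group of rank $k$, let $F$ be half the squared distance from the identity, and let $X$ be a left-invariant horizontal vector field of norm one. Then $X^2F\le k^2$ at all smooth points of $F$. No smaller constant works for all groups of rank $k$.
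\end{theorem}

\subsection{Optimality}
Let $N(k,m)$ be the supremum of $N_0(G)$ over the step 2 groups of rank $k$ and corank $m$, where $1\le m\le\binom k2$. For $m=\binom k2$ the only such group is the free one, $\mathbb F_k$.

\begin{theorem}\label{t:lower}
If $m\le k-1$, then $N(k,m)\geq k+3+\sum_{l=k-m+2}^k(l^2-1)$. If $m\geq k-1$, then $N(k,m)\geq\cN_k$.
\end{theorem}

Since all groups of rank 3 and corank 2 are isometric, Theorems \ref{t:main} and \ref{t:lower} give the following.

\begin{cor}
\begin{itemize}
\item[(i)] For all $k\geq3$ we have $N(k,2)=k^2+k+2$.
\item[(ii)] A step 2 Carnot group of rank 3 and corank 2 or 3 satisfies the $\MCP(K,N)$ if and only if $K\le0$ and $N\geq14$.
\item[(iii)] For all $k\geq2$ we have $\cN_k\le N_0(\mathbb F_k)\le\cN_k+\varepsilon_k$.
\end{itemize}
\end{cor}

\begin{rmk}
The number $\cN_k$ is the geodesic dimension of $\mathbb F_k$. One checks that $\varepsilon_k\le\cN_k/60$ and $\varepsilon_k/\cN_k=O(1/k)$. For example, $30\le N_0(\mathbb F_4)\le30.4$. For fixed $m$, the bounds give $N(k,m)=(m-1)k^2+O(k)$.
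\end{rmk}

\subsection{Non-integer exponents}
Non-integer curvature exponents are known for sub-Finsler Heisenberg groups \cite{BMRT} and Grushin spaces \cite{AB}. Zhang \cite[Section 1.4]{Zhang} conjectured that they also occur for sub-Riemannian Carnot groups of step 2.

\begin{theorem}\label{t:real}
Every real number $N\geq10$ is the curvature exponent of a fat Carnot group of corank 2.
\end{theorem}

\subsection{Exponential sums}
The velocity of a geodesic is an exponential sum with at most $k$ frequencies. We need estimates that are uniform in these frequencies.

\begin{theorem}\label{t:exp}
Let $f(t)=\sum_{j=1}^nc_je^{i\omega_jt}$, with $c_j\in\C$ and $\omega_j\in\R$. Then
\[
|f(0)|^2\le n^2\int_0^1|f|^2,\qquad |f(0)|^2+|f(1)|^2\le n(n+1)\int_0^1|f|^2.
\]
\end{theorem}

Both constants are sharp, as one sees by letting $f$ tend to a polynomial of degree $n-1$. Erd\'elyi \cite{Erdelyi}, improving on Hal\'asz and K\'os, proved the first inequality with $\pi n/2$ in place of $n$, and observed that $n$ is a lower bound for the best constant.

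\subsection{Open problems}
For $k\geq4$ we have not been able to remove the term $\varepsilon_k$. It comes from a single use of the Cauchy-Schwarz inequality, in \eqref{eq:cs} below.

\begin{conjecture}
The curvature exponent of $\mathbb F_k$ is $\cN_k$ for every $k$.
\end{conjecture}

One can also ask whether the $j$-th smallest eigenvalue of the horizontal Hessian of $F$ is always at most $j^2$. If so, the lower bounds of Theorem \ref{t:lower} are all equalities.

\subsection*{Structure of the paper}
Section \ref{s:prel} reduces the problem to the construction of variations of a geodesic. Section \ref{s:exp} proves Theorem \ref{t:exp} and extracts test functions from it. Section \ref{s:refl} contains the main estimate, for variations that are symmetric about the midpoint. Theorems \ref{t:main} and \ref{t:hess} are proved in Section \ref{s:main}, and Theorems \ref{t:lower} and \ref{t:real} in Sections \ref{s:lower} and \ref{s:real}.

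\section{Sub-Riemannian geometry in step 2}\label{s:prel}

Throughout, $I=[-\hf,\hf]$, integrals are over $I$ unless stated otherwise, and $D=-i\,d/dt$.

\subsection{Geodesics}
Write $G=\R^k\times\R^m$ with the product $(x,z)\star(x',z')=(x+x',z+z'+\hf[x,x'])$. For $\theta\in\R^m$ define $J_\theta\in\so(k)$ by $\langle J_\theta v,w\rangle=\theta\cdot[v,w]$. The matrices $J_\theta$ form an $m$-dimensional subspace $W\subseteq\so(k)$, and every non-zero subspace arises from a group. The group is fat when all non-zero elements of $W$ are invertible.

A horizontal curve from the identity is determined by a path $x\in H^1(I,\R^k)$ with $x(-\hf)=0$. Its energy is $\mathcal E(x)=\hf\int|\dot x|^2$ and its end-point is $\mathrm{End}(x)=(x(\hf),\hf\int[x,\dot x])$. The normal geodesics are the curves with velocity
\begin{equation}\label{eq:u}
u(t)=e^{tJ}p,\qquad J=J_\theta\in W,\quad p\in\R^k,
\end{equation}
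where $\theta$ is the vertical part of the Lagrange multiplier. Such a geodesic is abnormal if and only if $Au\equiv0$ for some non-zero $A\in W$.

Let $\Sigma$ be the set of \emph{smooth points}: those reached by a unique minimizer, which is not abnormal and whose end-points are not conjugate. We use the following known facts.
\begin{itemize}
\item[(F1)] $\Sigma$ is open and has full measure. On it, $F$ is smooth and the minimizer depends smoothly on its end-point (\cite[Theorem 11.8]{ABB}, \cite[Proposition 15]{Rifford}).
\item[(F2)] If a minimizing normal geodesic is not abnormal, then by analyticity none of its arcs is. Its proper arcs, translated so as to start at the identity, end in $\Sigma$ (\cite[Theorem 8.72]{ABB}).
\item[(F3)] The $\MCP(0,N)$ holds if and only if $\Delta F\le N$ on $\Sigma$, where $\Delta=\sum X_i^2$ is the sub-Laplacian (\cite[Proposition 2.5]{BR20}, whose hypotheses follow from (F1) and (F2)).
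\end{itemize}

\subsection{The second variation}
A \emph{datum} is a triple $(W,J,p)$, with $W$ a subspace of $\so(k)$, $J\in\so(k)$ and $p\in\R^k$. We do not require $J\in W$. Let $u(t)=e^{tJ}p$ and
\[
Q(y):=\int|\dot y|^2-\langle Jy,\dot y\rangle,\qquad y\in H^1(I,\R^k).
\]
We call $y$ \emph{admissible} if $\int\langle Au,y\rangle=0$ for all $A\in W$. If $\int y\wedge u=0$, then $y$ is admissible for every $W$.

\begin{definition}
A datum is \emph{regular} if $Au\not\equiv0$ for all non-zero $A\in W$, and $Q(y)>0$ for all non-zero admissible $y\in H^1_0$. In this case we define a quadratic form on $\R^k$ by
\[
\cH(v):=\min\{Q(y)\mid y\text{ admissible},\ y(-\hf)=0,\ y(\hf)=v\}.
\]
\end{definition}

The form $Q$ is a compact perturbation of the Dirichlet integral, so positivity implies coercivity. Hence regularity is an open condition, and $\cH$ depends smoothly on the datum, for fixed $\dim W$. The minimizer is the unique admissible $y$ with the given boundary values such that $\ddot y-J\dot y=Au$ for some $A\in W$. For any solution of this equation and any $y'$, integration by parts gives
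\begin{equation}\label{eq:parts}
Q(y,y')=\big[\langle\dot y-\hf Jy,y'\rangle\big]_{-1/2}^{1/2}-\int\langle Au,y'\rangle.
\end{equation}

The next two lemmas are standard in substance; compare \cite{ABR}.

\begin{lemma}\label{l:hess}
If the geodesic \eqref{eq:u} minimizes and ends at $g\in\Sigma$, then its datum is regular and $\cH(v)=\partial_s^2|_{s=0}F(g\star(sv,0))$. In particular $\Delta F(g)=\tr\cH$. Moreover, a non-abnormal geodesic \eqref{eq:u} with $\|J\|<\pi$ minimizes and ends in $\Sigma$.
\end{lemma}

\begin{proof}
The function $\mathcal E-F\circ\mathrm{End}$ is non-negative and vanishes on the minimizers. Its differential at our geodesic $x$ is zero, so the vertical part of $dF$ at $g$ is $\theta$. Its second differential at $x$ is therefore
\[
Q(y)-d^2F(Y,Y)\geq0,\qquad Y:=d_x\mathrm{End}(y)=\Big(y(\hf),\ \hf[x(\hf),y(\hf)]+\int[y,u]\Big).
\]
Equality holds when $y$ is tangent to the family of minimizers. The curve $s\mapsto g\star(sv,0)$ is an affine line, and $Y$ is its velocity precisely when $y$ is admissible and $y(\hf)=v$. This proves the formula. It also shows that $Q\geq0$ on the admissible elements of $H^1_0$, and the absence of conjugate points says that $Q$ has no kernel there.

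If $\|J\|<\pi$, then $Q$ is positive on all of $H^1_0$ by the Poincar\'e inequality. Any curve $x+y$ with the same end-point as $x$ has energy $\mathcal E(x)+\hf Q(y)$, and the last claim follows.
\end{proof}

For $0<T\le1$, define $\cH_T$ as $\cH$, but on the interval $I_T=[\hf-T,\hf]$. Let $y_T$ be the minimizer for $\cH_T(v)$.

\begin{lemma}\label{l:T}
For a regular datum, $T\cH_T$ is the form $\cH$ of the regular datum $(W,TJ,u(\frac{1-T}2))$, and
\[
\partial_T\cH_T(v)=-|\dot y_T(\hf-T)|^2.
\]
\end{lemma}

\begin{proof}
Regularity passes to subintervals, by analyticity of $u$ and extension by zero. The first claim then follows by rescaling. Let $T'<T$. Extended by zero, $y_{T'}$ competes for $\cH_T(v)$, so $Q(y_T,y_{T'})=\cH_T(v)$. Applying \eqref{eq:parts} on $I_{T'}$ to $y_{T'}$ and $y_T-y_{T'}$, we get
\[
\cH_T(v)-\cH_{T'}(v)=-\langle\dot y_{T'},y_T\rangle(\hf-T')+\int_{I_T\setminus I_{T'}}\langle A_{T'}u,y_T\rangle.
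\]
The last integral is $O((T-T')^2)$, and the formula follows.
\end{proof}

\subsection{Complex notation}
We extend $Q$ and $\cH$ to Hermitian forms. Then $\cH$ is still the minimum of $Q$, now over complex admissible paths. Let $\sJ:=-iJ$, and take a unitary basis with $\sJ e_b=\omega_be_b$, so that $u=\sum p_be^{i\omega_bt}e_b$. We have $Q(y)=\Re\int\langle Dy,(D-\sJ)y\rangle$. In particular $Q(\sum f_be_b)=\sum Q_{\omega_b}(f_b)$, where
\begin{equation}\label{eq:Qomega}
Q_\omega(f):=\Re\int Df\,\overline{(D-\omega)f}=\int|(D-\tfrac\omega2)f|^2-\tfrac{\omega^2}4|f|^2.
\end{equation}

\section{Exponential sums}\label{s:exp}

For $\omega\in\R^n$ let $E_\omega:=\ker\prod_j(D-\omega_j)\subset L^2(I)$. Let $g_\pm\in E_\omega$ represent evaluation at $\pm\hf$. The map $f(t)\mapsto\overline{f(-t)}$ preserves $E_\omega$ and exchanges $g_+$ and $g_-$. Set
\[
h(\omega):=\|g_+\|^2=\|g_-\|^2,\qquad\kappa(\omega):=g_-(\hf)=\langle g_-,g_+\rangle.
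\]
These functions are smooth on all of $\R^n$, since $E_\omega$ has a basis that depends smoothly on $\omega$. Theorem \ref{t:exp} is equivalent to
\begin{equation}\label{eq:hk}
h\le n^2,\qquad h+|\kappa|\le n(n+1).
\end{equation}
We prove \eqref{eq:hk} by a maximum principle in the frequencies. It rests on differential identities of a kind familiar from the theory of the sine kernel \cite{JMMS}.

\begin{lemma}\label{l:id}
With $\partial_j=\partial/\partial\omega_j$, we have
\[
\sum_j\partial_j\kappa=i\kappa,\qquad\sum_j\omega_j\partial_jh=h-|\kappa|^2,\qquad|\partial_j\kappa|^2=1+(\partial_jh)^2.
\]
\end{lemma}

\begin{proof}
By continuity we may assume that the frequencies are distinct. Let $\chi_j=e^{i\omega_jt}$. The Gram matrix $\Gamma_{jl}=\int\chi_j\bar\chi_l$ is real and symmetric. With $a_j=\chi_j(\hf)$ and $c=\Gamma^{-1}a$, we have $h=\bar a\cdot c$ and $\kappa=a\cdot c$, where the dot is bilinear.

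Adding $\tau$ to all frequencies fixes $\Gamma$ and $h$, and multiplies $\kappa$ by $e^{i\tau}$. This gives the first identity. Next, the squared norm of evaluation at $\hf$ on $E_\omega\subset L^2(I_T)$ is $h(T\omega)/T$. The $T$-derivative of the Gram matrix on $I_T$ is the rank one matrix given by evaluation at the left end-point. So this squared norm has derivative $-|\kappa|^2$ at $T=1$, which is the second identity.

Fix $j$, and let $b_l=\int it\chi_j\bar\chi_l$. These numbers are real and $b_j=0$. The $j$-th row and column of $\partial_j\Gamma$ equal $b$, and the other entries vanish. With $r=\frac i2a_j-b\cdot c$, we obtain
\[
\partial_j\kappa=2c_jr,\qquad\partial_jh=2\Re(\bar c_jr).
\]
It remains to prove that $\Im(\bar c_jr)=\hf$. Let
\[
\psi=\sum_l(\Gamma^{-1})_{jl}\chi_l,\qquad\rho=it\chi_j-\sum_l(\Gamma^{-1}b)_l\chi_l.
\]
Then $\psi(\hf)=c_j$, $\rho(\hf)=r$, $\int\chi_l\bar\psi=\delta_{jl}$ and $\rho\perp E_\omega$. Both functions satisfy $f(-t)=\overline{f(t)}$. Put $L=d/dt-i\omega_j$. Then $L\psi\in E_\omega$, while $L\rho-i\chi_j$ is a combination of the $\chi_l$ with $l\neq j$. Hence
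\[
2i\,\Im(\bar c_jr)=\big[\rho\bar\psi\big]_{-1/2}^{1/2}=\int(L\rho)\bar\psi+\rho\,\overline{L\psi}=i.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exp}]
We first show that $h$ is bounded, by an argument going back to Tur\'an. Let $S_\tau$ be the shift by $\tau$. Every $f\in E_\omega$ is annihilated by $\prod_j(S_\tau-e^{i\omega_j\tau})$, so $|f(-\hf)|\le\sum_{l\geq1}\binom nl|f(-\hf+l\tau)|$. Averaging over $0<\tau<1/n$ gives $|\kappa|\le h\le n^24^n$.

Let $0\le\vartheta<1$ and $\Psi=h+\vartheta\Re\kappa$. Take maximum points of $\Psi-\epsilon\log(1+|\omega|^2)$ and let $\epsilon\to0$. This gives a sequence along which $\Psi\to\sup\Psi$ and $(1+|\omega|)|\nabla\Psi|\to0$.

Suppose first that $\vartheta=0$. By Lemma \ref{l:id}, along this sequence $|\kappa|\le\sum|\partial_j\kappa|=n+o(1)$ and $h=|\kappa|^2+o(1)$. Thus $\sup h\le n^2$.

For general $\vartheta$ we use the inequality $(1-\vartheta^2)(x^2-y^2)\le(x+\vartheta y)^2$, which gives
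\[
(\Im\partial_j\kappa)^2=1+(\partial_jh)^2-(\Re\partial_j\kappa)^2\le1+\frac{(\partial_j\Psi)^2}{1-\vartheta^2}.
\]
Along the sequence, $\Re\kappa=\sum\Im\partial_j\kappa\le n+o(1)$, and so $\sup\Psi\le n^2+n$. Letting $\vartheta\to1$, we find $h+\Re\kappa\le n(n+1)$ everywhere. A common shift of the frequencies makes $\kappa$ non-negative, and \eqref{eq:hk} follows.
\end{proof}

We now turn the two inequalities into test functions.

\begin{cor}\label{c:one}
For all real $\omega,s_1,\dots,s_{n-1}$ there is a smooth $f:I\to\C$, orthogonal to each $e^{is_lt}$, with $f(-\hf)=0$, $f(\hf)=1$ and $Q_\omega(f)\le n^2$.
\end{cor}

\begin{proof}
Take $g_+$ for the frequencies $0$ and $s_l-\omega/2$, and let $f_0(t)=\int_{-1/2}^tg_+$. Then $f_0(\hf)=1$, and $\int f_0\,\dot{\bar\chi}=\bar\chi(\hf)-\int g_+\bar\chi=0$ for every $\chi$ in the corresponding space. The derivatives $\dot\chi$ include all the functions $e^{i(s_l-\omega/2)t}$. Set $f=e^{i\omega(t-1/2)/2}f_0$. By \eqref{eq:Qomega}, $Q_\omega(f)\le\|g_+\|^2\le n^2$.
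\end{proof}

We say that a function \emph{has parity $j$} if $f(-t)=(-1)^jf(t)$. Let $\Phi_j$ be the set of real, even $\phi\in C^{j+1}(I)$ with $\phi^{(l)}(\pm\hf)=0$ for $l<j$ and $\phi^{(j)}(\hf)=1$.

\begin{cor}\label{c:two}
Let $R$ be a monic polynomial of degree $j\geq0$ and parity $j$, with only real roots. There is $\phi_R\in\Phi_j$, depending continuously on $R$, such that $f=i^jR(D)\phi_R$ is real, has parity $j$, is orthogonal to $\ker R(D)$, and satisfies
\[
f(\hf)=1,\qquad\int\dot f^2\le2j(j+1).
\]
\end{cor}

\begin{proof}
For $j=0$ take $\phi_R=1$. Otherwise let $E=\ker R(D)$. Here $g_\pm$ are real and $g_-(t)=g_+(-t)$. Set $g=g_+-(-1)^jg_-$ and $f(t)=1-\int_t^{1/2}g$. By \eqref{eq:hk}, $\|g\|^2\le2j(j+1)$.

If $j$ is even, then $g$ is odd and $f$ is even. If $j$ is odd, then $g$ is even and $\int g=2$, because $1\in E$; so $f$ is odd. In both cases, for $\chi\in E$,
\[
\int f\dot\chi=\chi(\hf)-(-1)^j\chi(-\hf)-\int g\chi=0.
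\]
If the roots of $R$ are simple, $E$ is spanned by these $\dot\chi$, together with the constants when $j$ is odd. Hence $f\perp E$, and by continuity this holds for all $R$.

Let $\phi_R$ solve $i^jR(D)\phi=f$ with zero Cauchy data at $-\hf$. Since $f\perp E$, its Cauchy data at $\hf$ vanish too. By uniqueness $\phi_R$ is even, and $\phi_R^{(j)}(\hf)=f(\hf)=1$.
\end{proof}

\section{Symmetric variations}\label{s:refl}

In this section $(\so(k),J,p)$ is a regular datum, and $p$ is a cyclic vector of $J$. Admissibility then means $\int y\wedge u=0$. The frequencies $\omega_b$ are distinct, and no $p_b$ vanishes.

\subsection{The reflection}
The spaces $V_+=\spn\{J^{2l}p\}$ and $V_-=\spn\{J^{2l+1}p\}$ are orthogonal, of dimensions $\lceil k/2\rceil$ and $\lfloor k/2\rfloor$. Let $\sigma=\pm1$ on $V_\pm$. Then $\sigma J=-J\sigma$ and $\sigma u(t)=u(-t)$. It follows that $y(t)\mapsto\sigma y(-t)$ preserves both $Q$ and admissibility.

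Let $y_v$ be the minimizer for $\cH(v)$, and define a linear map by $Mv:=\dot y_v(-\hf)$. Let $\mathcal B(w,v)$ be the minimum of $Q$ over the admissible paths with $y(-\hf)=w$ and $y(\hf)=v$. By the symmetry and \eqref{eq:parts},
\[
\mathcal B(w,v)=\cH(\sigma w)+\cH(v)-2\langle w,Mv\rangle.
\]
Define $\cA(v):=\hf\mathcal B(\sigma v,v)$ and $\cS(v):=\hf\mathcal B(-\sigma v,v)$. Then
\begin{equation}\label{eq:AS}
\tr\cH=\tr\cA+\tr(\sigma M),\qquad2\cH=\cA+\cS.
\end{equation}

\begin{prop}\label{p:A}
We have $\tr\cA\le(k^3-k)/3$.
\end{prop}

We will prove that, for $0\le j\le k-1$ and $\epsilon>0$,
\begin{equation}\label{eq:goal}
\cA(v)\le\big(j(j+1)+O(\epsilon)\big)|v|^2\quad\text{on a subspace of $V_{(-1)^j}$ of dimension }\lfloor j/2\rfloor+1.
\end{equation}
By the min-max principle, the eigenvalue number $\lfloor j/2\rfloor+1$, in increasing order, of the restriction of $\cA$ to $V_{(-1)^j}$ is then at most $j(j+1)$. As $j$ varies, this accounts for each eigenvalue of the two restrictions exactly once. Since $\sum_{j<k}j(j+1)=(k^3-k)/3$, the proposition follows.

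The variations that give \eqref{eq:goal} are built from one function $\phi\in\Phi_j$ and from the nodes of a Gauss quadrature. Each of these two objects depends on the other, so we find them by a fixed point argument.

\subsection{From nodes to functions}
Fix $j$. The index $a$ runs over $0,\dots,j$, and $a':=j-a$. Let $\mathcal K$ be the compact convex set of pairs $(s,\alpha)\in\R^{j+1}\times\R^{j+1}$ such that
\[
-\|J\|\le s_0\le\dots\le s_j\le\|J\|,\qquad s_{a'}=-s_a,\qquad\alpha_{a'}=\alpha_a\geq0,\qquad\textstyle\sum\alpha_a=1.
\]
For such $s$ and for $\phi\in\Phi_j$, set
\[
P(\xi)=\prod_a(\xi-s_a),\qquad\ell_a(\xi)=\frac{P(\xi)}{\xi-s_a},\qquad q_a(s,\phi)=Q_{s_a}(\ell_a(D)\phi).
\]
We have $\ell_a(-\xi)=(-1)^j\ell_{a'}(\xi)$, and complex conjugation shows that $q_{a'}=q_a$. We write $\hat\phi(\xi)=\int\phi(t)\cos(\xi t)\,dt$.

\begin{lemma}\label{l:phi}
There is a continuous map $\mathcal K\to\Phi_j$, $(s,\alpha)\mapsto\phi$, such that
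\[
\sum_a\alpha_aq_a(s,\phi)\le2j(j+1).
\]
\end{lemma}

\begin{proof}
Let $\tilde P=\sum\alpha_a\ell_a$. This polynomial is monic of degree and parity $j$, and its roots are real, since they interlace those of $P$. By \eqref{eq:Qomega},
\[
\sum_a\alpha_aq_a(s,\phi)=\Re\int D\tilde P(D)\phi\ \overline{P(D)\phi}.
\]
The polynomial $P\tilde P/\xi$ is even and monic, with real roots $r_1\le\dots\le r_{2j}$. Set
\[
R_1=\prod_{l=1}^j(\xi-r_{2l-1}),\qquad R_2=\prod_{l=1}^j(\xi-r_{2l}),\qquad R=\hf(R_1+R_2).
\]
Then $R_2(\xi)=(-1)^jR_1(-\xi)$, so $R$ has parity $j$. The roots of $R$ are real because those of $R_1$ and $R_2$ interlace. Moreover, on the real line,
\begin{equation}\label{eq:amgm}
\xi\tilde PP=\xi^2R_1R_2\le(\xi R)^2.
\end{equation}

Let $B_1,B_2$ be real monic polynomials of degree and parity $j+1$. For $\phi\in\Phi_j$ we claim that
\[
\Re\int B_1(D)\phi\ \overline{B_2(D)\phi}=\int|\phi^{(j+1)}|^2+\frac1{2\pi}\int_\R(B_1B_2-\xi^{2j+2})\,\hat\phi^2\,d\xi.
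\]
Indeed, by parity, the non-leading terms of $B_1$ and $B_2$ have degree at most $j-1$. In the cross terms we can thus integrate by parts once, with no boundary contribution. After that only derivatives of order at most $j$ remain, and Plancherel's theorem applies because the zero extension of $\phi$ lies in $H^j(\R)$.

Together with \eqref{eq:amgm}, this gives $\sum\alpha_aq_a(s,\phi)\le\int|DR(D)\phi|^2$. Take $\phi=\phi_R$ from Corollary \ref{c:two}.
\end{proof}

\subsection{From functions to nodes}
For $\phi\in\Phi_j$ consider the measure
\[
\nu_\phi=\sum_{b=1}^k\big(\hat\phi(\omega_b)^2+\epsilon^2\big)|p_b|^2\,\delta_{\omega_b}.
\]
It is even and has $k\geq j+1$ atoms. There is a unique monic polynomial of degree $j+1$ that is $\nu_\phi$-orthogonal to all polynomials of lower degree. Its ordered roots $s(\phi)$ are simple and symmetric, lie in $[-\|J\|,\|J\|]$, and depend continuously on $\phi$.

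Given $(s,\alpha)\in\mathcal K$, take $\phi$ from Lemma \ref{l:phi} and let $\beta_a=\max\{q_a(s,\phi)-2j(j+1),0\}$. In the manner of Nash \cite{Nash}, consider the continuous self-map of $\mathcal K$
\[
(s,\alpha)\mapsto\Big(s(\phi),\ \frac{\alpha+\beta}{1+\sum\beta_a}\Big).
\]
By Brouwer's theorem it has a fixed point, at which $\beta=(\sum\beta_a)\alpha$. If $\beta\neq0$, then $q_a>2j(j+1)$ whenever $\alpha_a>0$, against Lemma \ref{l:phi}. We have thus found $s$ and $\phi$ with $s=s(\phi)$ and $q_a(s,\phi)\le2j(j+1)$ for all $a$.

The functions $\cos(\omega_bt)$ with $\omega_b\geq0$ are linearly independent. So we can add to $\phi$ a smooth, even, compactly supported function of $C^{j+1}$-norm $O(\epsilon)$, to obtain $\psi\in\Phi_j$ with $\hat\psi(\omega_b)^2=\hat\phi(\omega_b)^2+\epsilon^2$ for all $b$. As $(s,\phi)$ stays in a compact set independent of $\epsilon$,
\begin{equation}\label{eq:qa}
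q_a(s,\psi)\le2j(j+1)+O(\epsilon)\qquad\text{for all }a.
\end{equation}

\subsection{Proof of \eqref{eq:goal}}
Let $w=\int\psi u$. This vector lies in $V_+$, and its spectral measure for $\sJ$ is $\nu_\phi$. Set
\[
f_a=\ell_a(D)\psi,\qquad v_a=\ell_a(\sJ)w\neq0.
\]
The polynomial $P=(\xi-s_a)\ell_a$ is $\nu_\phi$-orthogonal to every $\ell_b$. Therefore $\langle\sJ v_a,v_b\rangle=s_a\langle v_a,v_b\rangle$. Since $\sJ$ is Hermitian and the $s_a$ are distinct, the $v_a$ are mutually orthogonal. We also have
\begin{equation}\label{eq:sym}
\bar f_a=(-1)^jf_{a'},\qquad\bar v_a=\sigma v_a=\int f_au=\ell_a(-\sJ)w=(-1)^jv_{a'}.
\end{equation}
Here $\int f_au$ is computed by integration by parts, using $Du=\sJ u$.

For real numbers $c_a$ with $c_{a'}=c_a$, define
\[
y(t)=\sum_ac_af_a(t)\,v_a.
\]
By \eqref{eq:sym}, $y$ is real. It is admissible, since
\[
\int y\wedge u=(-1)^j\sum_ac_a\,v_a\wedge v_{a'}=0.
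\]
Its boundary values are $y(\hf)=v:=(-i)^j\sum c_av_a$ and $y(-\hf)=(-1)^jv$. By \eqref{eq:sym}, $\sigma v=(-1)^jv$, so $y$ competes for $\mathcal B(\sigma v,v)$. The orthogonality relations and \eqref{eq:qa} give
\[
2\cA(v)\le Q(y)=\sum_ac_a^2|v_a|^2q_a(s,\psi)\le\big(2j(j+1)+O(\epsilon)\big)|v|^2.
\]
The vectors $v$ so obtained fill a subspace of $V_{(-1)^j}$ of dimension $\lfloor j/2\rfloor+1$. This proves \eqref{eq:goal}, and with it Proposition \ref{p:A}. \hfill$\qed$

\section{Proof of Theorems \ref{t:main} and \ref{t:hess}}\label{s:main}

By (F3) and Lemma \ref{l:hess}, it is enough to estimate $\cH$ for a regular datum $(W,J,p)$ with $J\in W$ and $\dim W=m$.

\subsection{Step 1: The largest eigenvalue}
For each $b$, Corollary \ref{c:one} with $n=k$ provides $f_b$, orthogonal to $e^{-i\omega_ct}$ for all $c\neq b$, with $Q_{\omega_b}(f_b)\le k^2$. Given $v=\sum v_be_b$, let $y=\sum v_bf_be_b$. Then
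\[
\int y\wedge u=\sum_{b\neq c}v_bp_c\Big(\int f_be^{i\omega_ct}\Big)e_b\wedge e_c=0.
\]
Hence $\cH(v)\le Q(y)\le k^2|v|^2$. This is the inequality of Theorem \ref{t:hess}. Its optimality is shown in Section \ref{s:lower}.

\subsection{Step 2: The bound in terms of the corank}
We prove that $\tr\cH\le k+3+(m-1)(k^2-1)$. If $m>k$ the right-hand side exceeds $k^3$, and Step 1 is enough. Let $m\le k$. By continuity we may assume $J\neq0$. Denote by $h_1\le\dots\le h_k$ the eigenvalues of $\cH$.

The path $y=(t+\hf)v$ has $Q(y)=|v|^2$, and is admissible when $v$ satisfies $m$ linear conditions. So $h_l\le1$ for $l\le k-m$.

Next, use Corollary \ref{c:one} with $n=2$ to choose $f_b\perp e^{i\omega_bt}$ with $Q_{\omega_b}(f_b)\le4$. The path $y=\sum v_bf_be_b$ has $Q(y)\le4|v|^2$ and satisfies $\int\langle Ju,y\rangle=0$. As $J\in W$, only $m-1$ linear conditions on $v$ are needed to make it admissible. So $h_{k-m+1}\le4$. With Step 1 for the remaining eigenvalues, we get
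\[
\tr\cH\le(k-m)+4+(m-1)k^2=k+3+(m-1)(k^2-1).
\]

\subsection{Step 3: The bound in terms of the rank}
Regularity is open and $\cH$ is continuous, so we may perturb $(J,p)$ in $\so(k)\times\R^k$ and assume that $p$ is cyclic for $J$. Replacing $W$ by $\so(k)$ then preserves regularity and can only increase $\cH$. We are now in the setting of Section \ref{s:refl}.

The path $y=(t+\hf)u$ is admissible and satisfies $\ddot y-J\dot y=Ju$. It is therefore the minimizer for $v=u(\hf)$, and $Mv=u(-\hf)=\sigma v$. So $\sigma M$ fixes a non-zero vector. Writing $\sigma M$ in an orthonormal basis that starts with this direction, we obtain for the Hilbert-Schmidt norm
\begin{equation}\label{eq:cs}
\|M\|_{HS}^2\geq1+\frac{(\tr(\sigma M)-1)^2}{k-1}.
\end{equation}

All this applies to the rescaled data of Lemma \ref{l:T}, for every $0<T\le1$. Let $M_T$ be the corresponding map, and set $X(T)=T\tr\cH_T-1$ and $a_k=(k^3-k)/3$. Lemma \ref{l:T} gives
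\[
TX'=X+1-\|M_T\|_{HS}^2.
\]
By \eqref{eq:AS} and Proposition \ref{p:A}, we have $\tr(\sigma M_T)-1\geq X-a_k$. From \eqref{eq:cs} we conclude that
\[
TX'\le X-\frac{(X-a_k)^2}{k-1}\qquad\text{whenever }X\geq a_k.
\]
Let $X_*>a_k$ be the larger root of the right-hand side, and suppose that $X(1)>X_*$. As a function of $\tau=-\log T$, $X$ is then increasing, and $dX/d\tau\geq cX^2$ for some $c>0$. So $X$ blows up at a finite $\tau$. This is absurd, since $X$ is finite on $(0,1]$. Hence
\[
\tr\cH\le1+X_*=\frac{k^3-k}3+\frac{k+1}2+\frac{k-1}2\sqrt{(k+1)^2+\frac{k(k-2)}3}\le\cN_k+\varepsilon_k,
\]
where we used $\sqrt{x^2+y}\le x+y/(2x)$.

\subsection{Step 4: Rank 3}
We keep the reductions of Step 3, with $k=3$. Proposition \ref{p:A} gives $\tr\cA\le8$. By \eqref{eq:AS}, it suffices to prove that $\tr\cS\le20$.

Identify $\R^3$ with $\C\times\R$ so that $u=(ae^{i\omega t},b)$, with $a,b,\omega\neq0$ real. Then $\sigma(\zeta,\eta)=(\bar\zeta,\eta)$. A path $y=(\zeta,\eta)$ has $Q(y)=Q_\omega(\zeta)+Q_0(\eta)$, and it is admissible if and only if
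\[
\Im\int\zeta e^{-i\omega t}=0,\qquad b\int\zeta=a\int\eta e^{i\omega t}.
\]
Write $\zeta^*(t)=\overline{\zeta(-t)}$. Let $Y_1$ be the real space of the $\zeta$ with $\zeta^*=-\zeta$ and $\int\zeta e^{-i\omega t}=0$. Let $Y_2$ be the space of real odd $\eta$. A path in $Y_1\times Y_2$ has $y(-\hf)=-\sigma y(\hf)$, and it is admissible exactly when $L_1(\zeta)=L_2(\eta)$, where
\[
L_1(\zeta)=b\,\Im\int\zeta,\qquad L_2(\eta)=a\int\eta\sin(\omega t).
\]

The form $Q_\omega$ is positive on $Y_1\cap H^1_0$. Indeed, for $\zeta$ in this space, $\tilde\zeta=ie^{i\omega t}\bar\zeta$ satisfies $\tilde\zeta^*=\tilde\zeta$ and $\int\tilde\zeta=0$. So $(\tilde\zeta,0)$ is admissible, and $Q_\omega(\tilde\zeta)=Q_\omega(\zeta)$. Thus, for $i=1,2$, the maximum $\gamma_i$ of $L_i^2/Q$ on $Y_i\cap H^1_0$ is finite and positive.

Let $v$ run over an orthonormal basis of the $i$-th factor of $\C\times\R$, and let $z_v$ minimize $Q$ on $Y_i$ subject to $z_v(\hf)=v$. Set
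\[
\tau_i=\hf\sum_vQ(z_v),\qquad r_i=\hf\sum_vL_i(z_v)^2.
\]
Changing $L_i(z_v)$ by $\delta$, with fixed boundary values, raises the minimum of $Q$ by $\delta^2/\gamma_i$. So the additional constraint $L_i=0$ turns $\tau_i$ into $\tau_i'=\tau_i+r_i/\gamma_i$. The constraint $L_1=L_2$ gives instead
\[
\tr\cS\le\tau_1+\tau_2+\frac{r_1+r_2}{\gamma_1+\gamma_2}\le\max\{\tau_1'+\tau_2,\ \tau_1+\tau_2'\}.
\]

The function $\eta=2t$ shows that $\tau_2\le2$. Corollary \ref{c:two} with $R=\xi(\xi^2-\omega^2)$ shows that $\tau_2'\le12$. Now take $f\perp e^{i\omega t}$ from Corollary \ref{c:one}, with $n=2$. The functions $f-f^*$ and $i(f+f^*)$ belong to $Y_1$ and end at $1$ and $i$. Their values of $Q_\omega$ add up to $4Q_\omega(f)$, so $\tau_1\le8$. With $n=3$ and the further condition $f\perp1$, the same argument gives $\tau_1'\le18$. Therefore $\tr\cS\le20$ and $\tr\cH\le14=\cN_3$. \hfill$\qed$

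\section{Proof of Theorem \ref{t:lower}}\label{s:lower}

In this section $e_1,\dots,e_k$ is the standard basis of $\R^k$. Define $J_0\in\so(k)$ by $J_0e_l=e_{l+1}-e_{l-1}$, with $e_0=e_{k+1}=0$. Let $p=e_1$ and $J=\delta J_0$, with $\delta>0$ small. Then $p$ is cyclic, and uniformly on $I$
\[
\langle u(t),e_l\rangle=\delta^{l-1}\Big(\frac{t^{l-1}}{(l-1)!}+O(\delta)\Big).
\]
Let $K_l$ represent evaluation at $\hf$ on the polynomials of degree less than $l$ in $L^2(I)$. Expanding in Legendre polynomials, $\|K_l\|^2=K_l(\hf)=l^2$.

For $3\le l\le k$, the polynomial $\dot K_l$ has degree $l-2$. So there is $b_l\in\spn\{e_1,\dots,e_{l-1}\}$, with $|b_l|=O(\delta^{2-l})$, such that $\langle b_l,u\rangle=\dot K_l+O(\delta)$. Set $A_l=\langle b_l,\cdot\rangle e_l-\langle e_l,\cdot\rangle b_l$. Since $\dot K_2$ is a non-zero constant, we can also set $A_2=\dot K_2J_0$. Then
\[
A_lu=\dot K_l\,e_l+O(\delta),\qquad2\le l\le k.
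\]

Suppose that $m\le k-1$. Let $\Lambda=\{2\}\cup\{k-m+2,\dots,k\}$ and $W_\delta=\spn\{A_l\mid l\in\Lambda\}$. For small $\delta$ this space has dimension $m$, and it contains $J$. By Lemma \ref{l:hess}, the geodesic with velocity $u$ in the corresponding group ends at a smooth point.

As $\delta\to0$, the form $Q$ tends to the Dirichlet integral, and the constraints tend to the independent conditions $\int\dot K_l\,y_l=0$, $l\in\Lambda$. So $\cH$ converges to the minimum of the limit problem, which splits into scalar ones. If $f(-\hf)=0$, $f(\hf)=1$ and $\int\dot K_lf=0$, then $\int K_l\dot f=l^2$. Hence $\int\dot f^2\geq l^2$, with equality for $\dot f=K_l$. The limit of $\cH$ is thus diagonal, with entries $l^2$ for $l\in\Lambda$ and $1$ otherwise. By (F3),
\[
N(k,m)\geq k+\sum_{l\in\Lambda}(l^2-1),
\]
which is the first claim. For $m=k-1$ this number is $\cN_k$, and $\cH(e_k)\to k^2$, which completes the proof of Theorem \ref{t:hess}.

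If $m>k-1$, enlarge the space found for corank $k-1$ to any space of dimension $m$. The geodesic stays non-abnormal because $p$ is cyclic, and $\cH$ does not decrease. \hfill$\qed$

\section{Proof of Theorem \ref{t:real}}\label{s:real}

Fix $k$ and $m$, and say that $G_n\to G$ if the structure constants converge. In that case the distances converge locally uniformly \cite[Theorem 1.4]{ALN}, and $N_0(G)\le\liminf N_0(G_n)$ \cite[Section 1.4]{Zhang}. Zhang applied this to fat groups that degenerate to a non-fat one. We use the same idea, together with upper semicontinuity.

\subsection{Step 1: Continuity at fat groups}
Let $G_n\to G$, with $G$ fat. We show that $\limsup N_0(G_n)\le N_0(G)$. Choose minimizing geodesics of $G_n$ that end at smooth points, with data $(W_n,J_n,p_n)$ and forms $\cH^n$, such that $\tr\cH^n\geq N_0(G_n)-1/n$. By dilation we may assume $|p_n|=1$.

Any regular datum has $\|J\|\le2\pi(m+1)$. Otherwise $\sJ$ has an eigenvector $e$ with eigenvalue $\omega>2\pi(m+1)$, and $I$ contains $m+1$ disjoint intervals $[t_0,t_0+2\pi/\omega]$. On each of them the loop $(e^{i\omega(t-t_0)}-1)e$ has $Q=0$. Some non-trivial combination of these loops is admissible, which contradicts regularity.

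Along a subsequence that realizes the upper limit, the data therefore converge to the datum $(W,J,p)$ of a normal geodesic of $G$. This geodesic minimizes, because the distances converge. It is not abnormal, because $G$ is fat. Fix $T<1$. By (F2) and Lemma \ref{l:hess}, its arc on $I_T$ has a regular datum, and $T\tr\cH_T\le N_0(G)$. Lemma \ref{l:T} and the continuity of $\cH$ give
\[
\tr\cH^n\le\tr\cH^n_T\longrightarrow\tr\cH_T\le N_0(G)/T.
\]
Letting $T\to1$ proves the claim.

\subsection{Step 2: A family of groups}
On $\R^4$ consider the skew-symmetric matrices
\[
A_\epsilon=e_1\wedge e_2+\epsilon\,e_3\wedge e_4,\qquad B_\epsilon=e_1\wedge e_3-\epsilon\,e_2\wedge e_4,\qquad0\le\epsilon\le1.
\]
Let $k$ be a positive multiple of 4. Let $G_\epsilon$ be the group of rank $k$ and corank 2 defined by $A_\epsilon\oplus A_1\oplus\dots\oplus A_1$ and $B_\epsilon\oplus B_1\oplus\dots\oplus B_1$. The Pfaffian of $xA_\epsilon+yB_\epsilon$ is $\epsilon(x^2+y^2)$, so $G_\epsilon$ is fat for $\epsilon>0$. The group $G_1$ is of H-type, hence $N_0(G_1)=k+6$ by \cite{BR18}.

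For $\epsilon=0$, the space $W$ preserves $\R^3=\spn\{e_1,e_2,e_3\}$ and restricts to a plane in $\so(3)$. All such planes are conjugate. Section \ref{s:lower} thus provides data in $\R^3$ with $J\to0$ and $\tr\cH\to14$. Regard them as data of $G_0$. By Lemma \ref{l:hess} their geodesics end at smooth points. The constraints involve only the first three components of $y$, and $Q$ splits accordingly. Each of the other $k-3$ directions contributes $1+o(1)$ to the trace. Hence $N_0(G_0)\geq k+11$.

The function $\epsilon\mapsto N_0(G_\epsilon)$ is continuous on $(0,1]$, equals $k+6$ at $\epsilon=1$, and has lower limit at least $k+11$ as $\epsilon\to0$. It therefore takes every value in $[k+6,k+11)$. For $k=4,8,12,\dots$ these intervals cover $[10,+\infty)$. \hfill$\qed$

\end{document}
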